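\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\kk}{{\bf k}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\AM}{{\mathbb A}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\wh}{\widehat}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}

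\begin{document}

\title[A direct quantization of Poisson-Hopf stacks]
{A direct quantization of the Poisson-Hopf stacks of group Lie bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a finite dimensional $\Gamma$ Lie bialgebra. Halbout and Tang showed that the formal Poisson groups dual to the translates of $\g$ give a stack of Poisson Hopf algebras, and that this stack can be quantized. We give a short proof of both theorems, starting from a Drinfeld associator. All the algebras are realized in the enveloping algebra of the double of $\g$. There the gluing maps are conjugations and the cocycle relations are cancellations. The elements involved are admissible as they stand, by the Poincar\'e-Birkhoff-Witt theorem. The proof uses no cohomology and no gauge transformation, and the resulting stacks are $\Gamma$-equivariant.
\end{abstract}

\maketitle

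\setcounter{section}{-1}
\section{Introduction}

In this paper we give a new proof of the two main theorems of \cite{HT}. A $\Gamma$ Lie bialgebra $\g$ carries one cobracket $\delta_\al$ for each $\al\in\Gamma$, and hence has a family of dual formal Poisson groups $G^*_\al$. The first theorem glues the algebras $\cO_{G^*_\al}$ into a stack. The second quantizes this stack.

The proof in \cite{HT} has three parts. It begins with the quantization of twists and of their compositions, due to Enriquez and Halbout \cite{EH2,EH3}. The classical stack is then built by an induction in co-Hochschild cohomology, followed by uniqueness arguments. Finally, a second cohomological induction gauges the quantum twists into admissible ones, so that the quantum duality principle \cite{Dr1,Gav} applies. \v{S}evera \cite{Se} later found a much shorter quantization of twists, which concerns the first of these parts.

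We replace the three parts by one construction. The Lie bialgebras $(\g,\delta_\al)$ have a common double $\dd$, so their Etingof-Kazhdan quantizations $U_\al$ lie in the same algebra $U(\dd)[[\hbar]]$. They are conjugate there by canonical elements $a_{\al\be}$, and the cocycle of the stack is $a_{\al\ga}a_{\be\ga}^{-1}a_{\al\be}^{-1}$. The main point is that $a_{\al\be}$ and the Etingof-Kazhdan twist are already admissible: they are obtained from the associator and the braiding by normal ordering, and normal ordering preserves admissibility (Lemma \ref{order}). Both stacks then follow from the scheme
\[
U_\al\subset U(\dd)[[\hbar]]
\quad\rightsquigarrow\quad
\AM_\al=U_\al\cap\prod_{n\geq0}\hbar^nU(\dd)_{\leq n}
\quad\rightsquigarrow\quad
\AM_\al/\hbar\AM_\al=\cO_{G_\al^*}.
\]
Besides standard Lie theory, we use only the existence of an associator and Drinfeld's correspondences between Lie bialgebras, Manin triples and formal Poisson groups. We assume neither a quantization theorem for Lie bialgebras or their twists, nor the quantum duality principle.

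\medskip

In Section 1 we fix the background, and in Section 2 we state the theorems. In Section 3 we construct the gluing data in $U(\dd)[[\hbar]]$. In Section 4 we show that they are admissible and deduce the theorems.

\medskip

Several ingredients come from earlier work. The twist $J_\al$ and the algebra $U_\al$ are those of Etingof and Kazhdan \cite[\S\S2--4]{EK}. Enriquez and Halbout compare twisted quantizations by a conjugation in the double \cite{EH2,EH3}. Our spaces $H_{\al\be}$ adapt to the setting of \cite{EK} the bimodule coalgebras that \v{S}evera attaches to two Lagrangian complements in his remark on twists \cite{Se}; such families are called Hopf categories in \cite{BCV}. The admissibility of Lie associators, and the fact that admissible twists preserve Drinfeld's subalgebra, are in \cite{EH1}. Enriquez, Etingof and Marshall \cite{EEM} obtain Poisson isomorphisms as classical limits by means of an admissible twist, which they get from that of \cite{EK} by a gauge transformation. Lemma \ref{order} is a form of the usual factorization of a pronilpotent group. What appears to be new is its use to show that no gauge transformation is needed.

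\section{$\Gamma$ Lie bialgebras and their double}

We work over a field $\kk$ of characteristic zero, and $\Gamma$ is any group. The Lie algebra $\g$ is finite dimensional, as it is in the proofs of \cite{HT}. We write $\Delta_0$ and $\eps$ for the usual coproduct and counit of an enveloping algebra, and $U(\fa)_{\leq n}$ for its Poincar\'e-Birkhoff-Witt (PBW) filtration.

\subsection{$\Gamma$ Lie bialgebras}

\begin{definition}[\cite{EH2}]
A $\Gamma$ Lie bialgebra consists of a Lie bialgebra $(\g,\delta)$, an action $\theta$ of $\Gamma$ on the Lie algebra $\g$, and elements $f_\al\in\wedge^2\g\subset\g^{\ot2}$ such that, for $\al,\be\in\Gamma$ and $x\in\g$:
\begin{itemize}
\item[a)] $\theta_\al^{\ot2}\,\delta\,\theta_\al^{-1}(x)=\delta(x)+[f_\al,\Delta_0(x)]$;
\item[b)] $f_{\al\be}=f_\al+\theta_\al^{\ot2}(f_\be)$;
\item[c)] the sum of the cyclic permutations of $(\delta\ot\id)(f_\al)+[f_\al^{1,3},f_\al^{2,3}]$ is zero.
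\end{itemize}
We denote the cobracket in a) by $\delta_\al$.
\end{definition}

\subsection{The double}\label{double}

Let $\dd=\g\oplus\g^*$ be the double of $(\g,\delta)$, with canonical element $r\in\g\ot\g^*$. Recall that $r$ solves the classical Yang-Baxter equation, that $t=r+r^{2,1}$ is invariant, and that $\delta(x)=[\Delta_0(x),r]$ for $x\in\g$. Put
\[
r_\al=r-f_\al,\qquad \h_\al=\{(\xi\ot\id)(r_\al):\xi\in\g^*\}.
\]
Then
\[
\dd=\g\oplus\h_\al,\qquad r_\al\in\g\ot\h_\al,\qquad t=r_\al+r_\al^{2,1},\qquad \delta_\al(x)=[\Delta_0(x),r_\al].
\]
Condition c) is the Yang-Baxter equation $[r_\al^{1,3},r_\al^{2,3}]=-[r_\al^{1,2},r_\al^{1,3}+r_\al^{2,3}]$. The last leg of its right side lies in $\h_\al$, so $\h_\al$ is a subalgebra. Thus $(\dd,\g,\h_\al)$ is the Manin triple of $(\g,\delta_\al)$.

By a), $\theta_\ga$ is an isomorphism $(\g,\delta)\to(\g,\delta_\ga)$. It therefore extends to a unique automorphism $\Theta_\ga$ of $\dd$ taking $r$ to $r_\ga$. By b), $\Theta_\ga$ takes $r_\al$ to $r_{\ga\al}$. Hence $\Theta$ is an action of $\Gamma$ which preserves $t$ and $\g$ and takes $\h_\al$ to $\h_{\ga\al}$.

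\subsection{The Drinfeld category}

We use the following theorem of Drinfeld \cite{Dr2} (see also \cite[\S\S1.3--1.4]{EK}). There is a series $\Phi(X,Y)$ over $\mathbb Q$, the exponential of a Lie series with no linear term, for which the following data form a braided monoidal category $\cM$. The objects are the $\dd$-modules, with their usual tensor product. The morphisms $V\to W$ are the elements of $\operatorname{Hom}_\dd(V,W)[[\hbar]]$. The associativity constraint $(V_1\ot V_2)\ot V_3\to V_1\ot(V_2\ot V_3)$ is $\Phi=\Phi(\hbar t^{1,2},\hbar t^{2,3})$, and the braiding is $b=\mathrm{flip}\circ e^{\hbar t/2}$.

We fix such a series. Note that $\Phi=1+O(\hbar^2)$. By Mac Lane's coherence theorem, we may omit associativity constraints from identities between morphisms.

\section{Stacks}

Let $\cO$ be a Poisson Hopf algebra of formal series in finitely many variables, with maximal ideal $\m$. The bracket and $\Delta-\Delta^{2,1}$ make $\m/\m^2$ a Lie bialgebra. This construction is an equivalence onto finite dimensional Lie bialgebras (\cite{Dr1}; \cite[Theorem 1.1]{EK2}). We write $\cO_\al=\cO_{G_\al^*}$ for the algebra corresponding to $(\g,\delta_\al)$, and $\m_\al$ for its maximal ideal.

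The Baker-Campbell-Hausdorff (BCH) series of the Poisson bracket is a group law $\star$ on $\m_\al^2$. This group acts on $\cO_\al$ by $\Ad_\star(u)=\exp\{u,-\}$. The same applies to the completed tensor powers of $\cO_\al$.

The next two statements are Theorems 2.2 and 2.3 of \cite{HT}. Our indices $\al,\be,\ga,\la$ run over $\Gamma$; they are written $\ga,\ga\ga',\ga\ga'\ga'',\ga\ga'\ga''\ga'''$ there.

\begin{theorem}\label{classical}
The Poisson Hopf algebras $\cO_\al$ form a stack. That is, there are Poisson algebra isomorphisms $j_{\al\be}:\cO_\al\to\cO_\be$ and elements $u_{\al\be\ga}\in\m_\al^2$ such that
\[
j_{\al\ga}=j_{\be\ga}\circ j_{\al\be}\circ\Ad_\star(u_{\al\be\ga}^{-1}),\qquad
u_{\al\ga\la}\star u_{\al\be\ga}=u_{\al\be\la}\star j_{\al\be}^{-1}(u_{\be\ga\la}).
\]
\end{theorem}

A quantization of $\cO_\al$ is a topologically free $\kk[[\hbar]]$-algebra $\AM$ with $\AM/\hbar\AM=\cO_\al$, such that $\hbar^{-1}[-,-]$ reduces to the Poisson bracket.

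\begin{theorem}\label{quantum}
There are quantizations $\AM_\al$ of the $\cO_\al$, algebra isomorphisms $i_{\al\be}:\AM_\al\to\AM_\be$ and elements $v_{\al\be\ga}\in\AM_\al$ such that $w_{\al\be\ga}=\exp(v_{\al\be\ga}/\hbar)$ satisfies
\begin{gather}
i_{\al\ga}=i_{\be\ga}\circ i_{\al\be}\circ\Ad(w_{\al\be\ga}^{-1}),\label{S1}\\
w_{\al\ga\la}\,w_{\al\be\ga}=w_{\al\be\la}\,i_{\al\be}^{-1}(w_{\be\ga\la}).\label{S2}
\end{gather}
The reductions of $i_{\al\be}$ and $v_{\al\be\ga}$ modulo $\hbar$ are $j_{\al\be}$ and $u_{\al\be\ga}$.
\end{theorem}

As in \cite{HT}, the exponentials are taken in a quantized enveloping algebra $U_\al\supset\AM_\al$, to which $i_{\al\be}$ extends.

The construction of \cite{HT} also relates the coproducts by twists. Ours does the same, and it is equivariant.

\begin{theorem}\label{more}
The data above can be chosen with the following further properties.

{\rm 1)} Each $\AM_\al$ is a topological Hopf algebra whose coproduct $\Delta_\al$ reduces to that of $\cO_\al$. There are elements $F_{\al\be}=1+\frac\hbar2(f_\be-f_\al)+O(\hbar^2)$ of $U_\al^{\ot2}$, with $\hbar\log F_{\al\be}$ in the completed tensor square of $\AM_\al$, such that
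\begin{gather}
\Delta_\be\circ i_{\al\be}=i_{\al\be}^{\ot2}\circ\Ad(F_{\al\be})\circ\Delta_\al,\label{T1}\\
F_{\al\be}^{1,2}\,(\Delta_\al\ot\id)(F_{\al\be})=F_{\al\be}^{2,3}\,(\id\ot\Delta_\al)(F_{\al\be}),\label{T2}\\
F_{\al\ga}=w_{\al\be\ga}^{\ot2}\,(i_{\al\be}^{-1})^{\ot2}(F_{\be\ga})\,F_{\al\be}\,\Delta_\al(w_{\al\be\ga})^{-1}.\label{T3}
\end{gather}
The reductions $\tilde f_{\al\be}$ of $\hbar\log F_{\al\be}$ satisfy the same relations for the product $\star$, with $j$, $u$, $u\ot1+1\ot u$ in place of $i$, $w$, $w^{\ot2}$.

{\rm 2)} The group $\Gamma$ acts by Hopf isomorphisms $\AM_\al\to\AM_{\ga\al}$. The action of $\ga$ takes each of $i,v,F,j,u,\tilde f$ to the same object with all indices multiplied by $\ga$ on the left.
\end{theorem}

\section{A stack of quantized enveloping algebras in the double}

\subsection{Notations}

Put $D=U(\dd)[[\hbar]]$. Tensor products of $D$ and of its direct summands are $\hbar$-adically completed. Consider the $\dd$-modules
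\[
C=U(\dd)/U(\dd)\g,\qquad M_\al=U(\dd)/U(\dd)\h_\al,\qquad P_\al=C\ot M_\al.
\]
Let $1_C$ and $1_\al$ be the classes of $1$, and let $p_\al=1_C\ot1_\al$. By PBW, $M_\al$ is freely generated by $1_\al$ over $U(\g)$, and $P_\al$ is freely generated by $p_\al$ over $U(\dd)$. So a morphism out of $P_\al$ is given by an arbitrary choice of the image of $p_\al$. Define the projection $\pi_\al:D\to U(\g)[[\hbar]]$ by $x1_\al=\pi_\al(x)1_\al$.

The modules $C$ and $M_\al$ inherit coproducts and counits from $U(\dd)$. Since $t$ kills $1_C\ot1_C$ and $1_\al\ot1_\al$, the braiding and the associator fix the tensor squares and cubes of these generators. Thus $C$ and $M_\al$ are cocommutative coalgebras in $\cM$. Set
\[
s=(1\ot b_{C,X}\ot1)(\Delta_C\ot1\ot1):\ C\ot X\ot Y\to(C\ot X)\ot(C\ot Y).
\]
Being a tensor product of coalgebras in a braided category, $P_\al$ is a coalgebra, with coproduct $\Delta_{P_\al}=s\circ(1\ot\Delta_{M_\al})$. Define $J_\al\in D^{\ot2}$ by
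\[
\Delta_{P_\al}(p_\al)=J_\al\,(p_\al\ot p_\al).
\]
The coalgebra axioms say that $(\eps\ot\id)(J_\al)=(\id\ot\eps)(J_\al)=1$ and
\begin{equation}\label{J}
\Phi\,(\Delta_0\ot\id)(J_\al)\,J_\al^{1,2}=(\id\ot\Delta_0)(J_\al)\,J_\al^{2,3}.
\end{equation}
Modulo $\hbar^2$ only the braiding contributes to $J_\al$, and $t$ acts on $1_\al\ot1_C$ as $r_\al$. Moreover $\g$ acts on $p_\al$ through the second factor only, and $\h_\al$ through the first. Hence
\begin{equation}\label{J1}
J_\al=1+\tfrac\hbar2r_\al+O(\hbar^2).
\end{equation}

For $x\in D$ put
\[
\Delta_{\al\be}(x)=J_\al^{-1}\Delta_0(x)J_\be,\qquad\Delta_\al=\Delta_{\al\al}.
\]
These maps have counit $\eps$. They are coassociative by \eqref{J}, because $\Phi$ is $\dd$-invariant. Clearly
\begin{equation}\label{mult}
\Delta_{\al\ga}(xy)=\Delta_{\al\be}(x)\,\Delta_{\be\ga}(y).
\end{equation}

\subsection{Morphisms of comodules}

We view $P_\al$ as a cofree $C$-comodule in $\cM$. Let $H_{\al\be}$ be the set of $x\in D$ for which the morphism $P_\al\to P_\be$, $p_\al\mapsto xp_\be$, is a morphism of comodules.

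\begin{lemma}\label{H}
{\rm 1)} We have $1\in H_{\al\al}$ and $H_{\al\be}H_{\be\ga}\subset H_{\al\ga}$. If $x\in H_{\al\be}$ is invertible in $D$, then $x^{-1}\in H_{\be\al}$.

{\rm 2)} The map $\pi_\be:H_{\al\be}\to U(\g)[[\hbar]]$ is bijective, so $H_{\al\be}$ is a closed direct summand of $D$. Its inverse $q_{\al\be}$ satisfies $q_{\al\be}(y)=y+O(\hbar^2)$.

{\rm 3)} We have $\Delta_{\al\be}(H_{\al\be})\subset H_{\al\be}\ot H_{\al\be}$.
\end{lemma}

\begin{proof}
1) Identities, composites and inverses of comodule morphisms are comodule morphisms.

2) For $\xi:C\ot X\to X'$, write $\wh\xi=(1\ot\xi)(\Delta_C\ot1):C\ot X\to C\ot X'$. By cofreeness, $\xi\mapsto\wh\xi$ is a bijection onto the comodule morphisms, with inverse given by composition with $\eps_C\ot1$. Since $(\eps_C\ot1)(xp_\be)=\pi_\be(x)1_\be$, the map $\pi_\be$ is bijective on $H_{\al\be}$. Restoring the associator, we get
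\begin{equation}\label{q}
q_{\al\be}(y)\,p_\be=(1\ot\xi)\,\Phi\,(1_C\ot1_C\ot1_\al),
\end{equation}
where $\xi:P_\al\to M_\be$ takes $p_\al$ to $y1_\be$. Modulo $\hbar^2$ the right side is $1_C\ot y1_\be=yp_\be$.

3) For $\xi:C\ot X\to X'$ and $\eta:C\ot Y\to Y'$ we claim that
\begin{equation}\label{braid}
(\wh\xi\ot\wh\eta)\circ s=s\circ\wh{(\xi\ot\eta)s}.
\end{equation}
By coassociativity and naturality of the braiding, each side first maps $C$ to $C^{\ot4}$ by the iterated coproduct, then applies a braid to $C^{\ot4}\ot X\ot Y$, and ends with $1\ot\xi\ot1\ot\eta$. On the left, the braid moves the last two copies of $C$ past $X$. On the right it is the same braid, preceded by $b_{C,C}$ on the second and third copies. As $C$ is cocommutative, the claim follows.

Now let $x\in H_{\al\be}$ correspond to $\wh\xi$, with $\xi:P_\al\to M_\be$. Expand
\[
J_\al^{-1}\,\Delta_{M_\be}(\xi(p_\al))=\sum_k\xi_k(p_\al)\ot\eta_k(p_\al),
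\]
an $\hbar$-adically convergent sum with $\xi_k,\eta_k:P_\al\to M_\be$. This means that $\Delta_{M_\be}\xi=\sum_k(\xi_k\ot\eta_k)\,s\,(1\ot\Delta_{M_\al})$. By \eqref{braid},
\[
\Delta_{P_\be}\circ\wh\xi=s\circ\wh{\Delta_{M_\be}\xi}=\sum_k(\wh\xi_k\ot\wh\eta_k)\circ\Delta_{P_\al}.
\]
Evaluating at $p_\al$ gives $\Delta_0(x)J_\be=J_\al\sum_kx_k\ot y_k$, where $x_k,y_k\in H_{\al\be}$ correspond to $\wh\xi_k,\wh\eta_k$.
\end{proof}

Put $U_\al=H_{\al\al}$ and $q_\al=q_{\al\al}$. By the lemma, $(U_\al,\Delta_\al)$ is a bialgebra deforming $U(\g)$. By \eqref{J1} and the invariance of $t$,
\begin{equation}\label{cobr}
(\Delta_\al-\Delta_\al^{2,1})(q_\al(x))=\hbar\,\delta_\al(x)+O(\hbar^2)\qquad(x\in\g).
\end{equation}

\subsection{Composition and cocycle relations}

Let $a_{\al\be}=q_{\al\be}(1)\in H_{\al\be}$. Then $a_{\al\be}=1+O(\hbar^2)$ and $a_{\al\al}=1$. Define
\begin{equation}\label{data}
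\begin{gathered}
i_{\al\be}(x)=a_{\al\be}^{-1}\,x\,a_{\al\be},\qquad
w_{\al\be\ga}=a_{\al\ga}\,a_{\be\ga}^{-1}\,a_{\al\be}^{-1},\\
F_{\al\be}=a_{\al\be}^{\ot2}\,\Delta_{\be\al}(a_{\al\be}^{-1}).
\end{gathered}
\end{equation}
By Lemma \ref{H}, $i_{\al\be}$ maps $U_\al$ onto $U_\be$, and we have $w_{\al\be\ga}\in U_\al$ and $F_{\al\be}\in U_\al^{\ot2}$. By \eqref{J1}, $F_{\al\be}=1+\frac\hbar2(f_\be-f_\al)+O(\hbar^2)$.

\begin{proposition}\label{rel}
The data \eqref{data} satisfy relations \eqref{S1}--\eqref{T3}.
\end{proposition}

\begin{proof}
Relation \eqref{S1} follows from $a_{\al\ga}=w_{\al\be\ga}a_{\al\be}a_{\be\ga}$. Both sides of \eqref{S2} are equal to $a_{\al\la}a_{\ga\la}^{-1}a_{\be\ga}^{-1}a_{\al\be}^{-1}$.

By \eqref{mult}, the definition of $F_{\al\be}$ reads $\Delta_{\al\be}(a_{\al\be})=F_{\al\be}^{-1}a_{\al\be}^{\ot2}$. We use this formula and \eqref{mult} three times. Applying $\Delta_{\al\be}$ to $a_{\al\be}\,i_{\al\be}(x)=x\,a_{\al\be}$ gives \eqref{T1}. Coassociativity of $\Delta_{\al\be}$, evaluated at $a_{\al\be}$, gives \eqref{T2}. Applying $\Delta_{\al\ga}$ to $a_{\al\ga}=w_{\al\be\ga}a_{\al\be}a_{\be\ga}$ gives \eqref{T3}.
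\end{proof}

\section{Quantization}

\subsection{Admissible elements}

For a finite dimensional Lie algebra $\fa$, define closed subsets of $U(\fa)[[\hbar]]$ by
\[
A(\fa)=\prod_{n\geq0}\hbar^nU(\fa)_{\leq n},\qquad
L(\fa)=\prod_{n\geq1}\hbar^nU(\fa)_{\leq n+1},\qquad
\cG(\fa)=\exp L(\fa).
\]
We call the elements of $\cG(\fa)$ admissible. They are the $g=1+O(\hbar)$ such that $\hbar\log g\in A(\fa)$.

The set $A(\fa)$ is a topologically free $\kk[[\hbar]]$-algebra, and $A(\fa)/\hbar A(\fa)$ is the completed symmetric algebra $\wh S(\fa)$. The inclusion $[U(\fa)_{\leq m},U(\fa)_{\leq n}]\subset U(\fa)_{\leq m+n-1}$ shows that $L(\fa)$ is a Lie algebra and that $[L(\fa),A(\fa)]\subset A(\fa)$. So $\cG(\fa)$ is a group, by the BCH formula, and it normalizes $A(\fa)$. These constructions are functorial in $\fa$. We write $\fa^n$ for the direct sum of $n$ copies of $\fa$, so that $U(\dd^n)[[\hbar]]=D^{\ot n}$.

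\begin{lemma}\label{order}
Let $\fa=\fb+\fc$, where $\fb$ is a subalgebra, and let $\omega$ be a vector in an $\fa$-module with $\fc\,\omega=0$. Then
\[
A(\fa)\,\omega=A(\fb)\,\omega,\qquad\cG(\fa)\,\omega=\cG(\fb)\,\omega.
\]
\end{lemma}

\begin{proof}
By PBW, each $x\in U(\fa)_{\leq m}$ is a sum $y+z$, with $y\in U(\fb)_{\leq m}$, $z\in U(\fa)_{\leq m}$ and $z\omega=0$. This proves the first equality.

Let $g=1+\hbar^nx+O(\hbar^{n+1})$ be admissible, with $n\geq1$. Then $x\in U(\fa)_{\leq n+1}$, and we split $x=y+z$ as above. The element $g'=e^{-\hbar^ny}\,g\,e^{-\hbar^nz}$ is admissible and equals $1+O(\hbar^{n+1})$. Also $g\omega=e^{\hbar^ny}g'\omega$, with $e^{\hbar^ny}\in\cG(\fb)$. Repeating this step, we write $g\omega$ as a convergent product of elements of $\cG(\fb)$ applied to $\omega$.
\end{proof}

\subsection{Proof that the twists are already admissible}

\begin{proposition}\label{adm}
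We have $J_\al\in\cG(\dd^2)$, $a_{\al\be}\in\cG(\dd)$ and $q_\al(A(\g))\subset A(\dd)$.
\end{proposition}

\begin{proof}
Since $\hbar t\in L(\dd^2)$, the elements $e^{\hbar t/2}$ and $\Phi$ are admissible. So are all the elements obtained from them by applying $\Delta_0$ to some legs, inserting legs or permuting legs. The vector $p_\al$ is killed by $\g\oplus\h_\al\subset\dd^2$, which is a complement to the diagonal. Lemma \ref{order} therefore allows us to replace $\dd^2$ by the diagonal $\dd$ on any tensor factor $P_\al$.

The vector $\Delta_{P_\al}(p_\al)$ is obtained from $1_C\ot1_C\ot1_\al\ot1_\al$ by associators and one braiding. Hence it lies in
\[
\cG(\dd^4)(p_\al\ot p_\al)=\cG(\dd^2)(p_\al\ot p_\al).
\]
As $P_\al$ is free, $J_\al$ is admissible.

In the same way, there is $\psi_\al\in\cG(\dd^2)$ with $\Phi(1_C\ot1_C\ot1_\al)=\psi_\al(1_C\ot p_\al)$ in $(C\ot P_\al)[[\hbar]]$. Formula \eqref{q} becomes
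\[
q_{\al\be}(y)\,p_\be=\psi_\al\,(1\ot y)\,p_\be,
\]
where on the right $\dd^2$ acts on $C\ot M_\be$. Taking $y=1$ gives $a_{\al\be}p_\be\in\cG(\dd^2)p_\be=\cG(\dd)p_\be$, so $a_{\al\be}$ is admissible. Taking also $\be=\al$ gives $\psi_\al p_\al=p_\al$. Thus, for $y\in A(\g)$,
\[
q_\al(y)\,p_\al=\psi_\al(1\ot y)\psi_\al^{-1}\,p_\al\in A(\dd^2)\,p_\al=A(\dd)\,p_\al.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{quantum}}

Put
\[
\AM_\al^{(n)}=U_\al^{\ot n}\cap A(\dd^n),\qquad\AM_\al=\AM_\al^{(1)},
\]
with the topology induced by the $\hbar$-adic topology of $D^{\ot n}$. The map $\pi_\al^{\ot n}$ sends $A(\dd^n)$ into $A(\g^n)$, by PBW. The map $q_\al^{\ot n}$ sends $A(\g^n)$ into $A(\dd^n)$, by Proposition \ref{adm} and because $A(\g^n)$ is the closure of $A(\g)^{\ot n}$. So $\pi_\al^{\ot n}$ is an isomorphism of topological $\kk[[\hbar]]$-modules $\AM_\al^{(n)}\to A(\g^n)$. In particular $\AM_\al$ is topologically free, and $\AM_\al^{(n)}$ is its completed $n$-th tensor power.

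The reduction of $\pi_\al:A(\dd)\to A(\g)$ is the algebra morphism $\wh S(\dd)\to\wh S(\g)$ that kills $\h_\al$. Hence the induced bijection $\AM_\al/\hbar\AM_\al\to\wh S(\g)$ is an isomorphism of algebras, and likewise for $\AM_\al^{(n)}$. Elements of $\AM_\al^{(n)}\cap\hbar^kD^{\ot n}$ reduce to series of order at least $k$, so reduction is continuous.

Since $J_\al$ is admissible, $\Delta_\al$ maps $\AM_\al$ into $\AM_\al^{(2)}$. The map $\eps-\id$ sends $\AM_\al$ into $\AM_\al\cap\hbar D$, so the sum of its convolution powers converges and is an antipode. Thus $\AM_\al$ is a topological Hopf algebra, and its commutative reduction $\wh S(\g)$ is a Poisson Hopf algebra.

To identify this reduction, note that $\tilde x=\hbar q_\al(x)\in\AM_\al$ lifts $x\in\g$. By Lemma \ref{H} and \eqref{cobr},
\[
\hbar^{-1}[\tilde x,\tilde y]=\hbar[x,y]+O(\hbar^2),\qquad
(\Delta_\al-\Delta_\al^{2,1})(\tilde x)=\hbar^2\delta_\al(x)+O(\hbar^3).
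\]
So the Lie bialgebra $\m/\m^2$ is $(\g,\delta_\al)$, and $\AM_\al/\hbar\AM_\al=\cO_\al$ as Poisson Hopf algebras.

Finally, $a_{\al\be}$ is admissible, so it normalizes $A(\dd)$, and $i_{\al\be}$ maps $\AM_\al$ onto $\AM_\be$. The element $w_{\al\be\ga}\in U_\al$ is a product of admissible elements, so $v_{\al\be\ga}=\hbar\log w_{\al\be\ga}$ lies in $\AM_\al$. Relations \eqref{S1} and \eqref{S2} hold by Proposition \ref{rel}. The last assertion of the theorem is the definition of $j$ and $u$ given next. \qed

\subsection{Proof of Theorems \ref{classical} and \ref{more}}

For $g\in U_\al^{\ot n}\cap\cG(\dd^n)$, let $\ell(g)$ be the reduction of $\hbar\log g\in\AM_\al^{(n)}$. It has order at least two, since $\hbar\log g\in\hbar^2D^{\ot n}$. Write the BCH series and the series for $\Ad(g)$ in terms of $\hbar\log g$ and the bracket $\hbar^{-1}[-,-]$. Reducing term by term, we find that
\[
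\ell(gg')=\ell(g)\star\ell(g'),\qquad\Ad(g)\text{ reduces to }\Ad_\star(\ell(g)).
\]
Let $j_{\al\be}$ be the reduction of $i_{\al\be}$. It is a Poisson isomorphism, because $i_{\al\be}$ is an algebra isomorphism. Let $u_{\al\be\ga}=\ell(w_{\al\be\ga})$. Reducing \eqref{S1} and applying $\ell$ to \eqref{S2} gives Theorem \ref{classical}.

The element $F_{\al\be}=a_{\al\be}^{\ot2}J_\be^{-1}\Delta_0(a_{\al\be}^{-1})J_\al$ is a product of admissible elements, so $\hbar\log F_{\al\be}\in\AM_\al^{(2)}$. Relations \eqref{T1}--\eqref{T3} hold by Proposition \ref{rel}, and they reduce in the same way to relations for $\tilde f_{\al\be}=\ell(F_{\al\be})$. This proves part 1) of Theorem \ref{more}.

For part 2), observe that $J_\al$, $H_{\al\be}$ and $a_{\al\be}$ are defined from $(\dd,t,\g,\h_\al,\h_\be)$ and the fixed series $\Phi$, with no further choice. By Section \ref{double}, $\Theta_\ga$ takes them to $J_{\ga\al}$, $H_{\ga\al,\ga\be}$ and $a_{\ga\al,\ga\be}$. It also preserves $A(\dd)$, and all the other data are expressed through these. \qed

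\subsection{Remarks}

\begin{remark}
The algebra $\AM_\al$ is the image of $U_\al$ under the Drinfeld functor, so our twists are admissible in the sense of \cite{HT}. Indeed, let $d_n=(\id-\eps)^{\ot n}\Delta_\al^{(n)}$, so that $U_\al'$ consists of the $x$ with $d_n(x)\in\hbar^nU_\al^{\ot n}$ for all $n$. We have $\AM_\al\subset U_\al'$, because $\Delta_\al^{(n)}(\AM_\al)\subset\AM_\al^{(n)}$ and $(\id-\eps)(\AM_\al)\subset\hbar U_\al$.

Conversely, let $x=\hbar^ny+O(\hbar^{n+1})$ be in $U_\al'$, with $y\in U(\g)$. Then $y$ is killed by the undeformed $d_{n+1}$, so $y\in U(\g)_{\leq n}$. Subtracting $q_\al(\hbar^ny)\in\AM_\al$ raises the valuation of $x$. As $\AM_\al$ is closed, iteration gives $x\in\AM_\al$.
\end{remark}

\begin{remark}
If equivariance is not required, one may replace $a_{\al\be}$ in \eqref{data} by $a_{e\al}^{-1}a_{e\be}$, where $e$ is the unit of $\Gamma$. Every assertion except part 2) of Theorem \ref{more} then holds with $u=0$ and $v=0$. So the cocycles carry information only together with the action of $\Gamma$. This is why we have kept the canonical elements $a_{\al\be}$.
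\end{remark}

\end{document}
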